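\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\ET}{\mathsf{ET}}
\newcommand{\Meas}{\mathcal{M}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Classification of metric and geodesic Entropy-Transport costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Entropy-Transport problem compares two finite measures by means of an entropy function $F$ and a cost function $c$. We determine when some power of its optimal value is a distance, and when it is a geodesic distance, for arbitrary $F$ and with no metric structure assumed on $c$. Some power is a distance if and only if this is true on unit Dirac masses and the symmetrized entropy is positive away from $1$, finite and H\"older continuous at $0$, and doubling at $1$. In particular, we characterize the $F$-divergences that have a metric power. The main result is a rigidity theorem: every geodesic Entropy-Transport distance is a Wasserstein, a Matusita, a bounded Lipschitz or a Hellinger-Kantorovich distance. Hence, if the exponent is not $1$ and mass is both transported and created, the geodesic property alone forces the exponent $1/2$, the Kullback-Leibler entropy and the cost $-\ln\cos^2(d\wedge\frac{\pi}{2})$, up to a constant factor.
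\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $X$ be a Polish space and let $\Meas(X)$ be the set of finite nonnegative Borel measures on $X$. An Entropy-Transport problem on $X$ is specified by two functions. The first is an \textit{entropy} $F$, taken from the class $\Gamma_0(\mathbb{R}_+)$ of convex, lower semicontinuous functions $F:[0,+\infty)\to[0,+\infty]$ with $F(1)=0$. It generates the divergence $D_F$ of Csisz\'ar \cite{Csiszar} and Ali and Silvey \cite{Ali}. The second is a \textit{cost} $c:X\times X\to[0,+\infty]$, which throughout the paper is lower semicontinuous, symmetric, and zero exactly on the diagonal. Liero, Mielke and Savar\'e \cite{LMS} compare $\mu,\nu\in\Meas(X)$ through
\begin{equation}\label{ET}
\ET(\mu,\nu):=\inf_{\gamma\in\Meas(X\times X)}\ D_F(\gamma_1||\mu)+D_F(\gamma_2||\nu)+\int c\dd\gamma,
\end{equation}
where $\gamma_1,\gamma_2$ are the marginals of $\gamma$.

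When $d$ is a geodesic distance on $X$, four well-known choices turn a power $\ET^{1/q}$, $q\geq1$, into a geodesic distance. If $F$ is the indicator function $I_{\{1\}}$ and $c=d^q$, one obtains the \textit{Wasserstein distance}. If $F(s)=|s^{1/q}-1|^q$ and $c=+\infty$ off the diagonal, one obtains a multiple of the \textit{Matusita distance} \cite{Matusita}, which is the Hellinger distance for $q=2$. The choice $q=1$, $F(s)=|s-1|$, $c=d$ gives the \textit{bounded Lipschitz distance} \cite{PR}. Finally,
\begin{equation}\label{HK}
q=2,\qquad F(s)=U_1(s):=s\ln s-s+1,\qquad c=-\ln\cos^2\Big(d\wedge\frac{\pi}{2}\Big)
\end{equation}
gives the \textit{Hellinger-Kantorovich} or \textit{Wasserstein-Fisher-Rao distance} \cite{LMS}, \cite{CPSV1}, \cite{KMV}.

Other pairs $(F,c)$ are known to give distances. The pair $(U_1,d^2)$ was treated in \cite{LMS}. De Ponti \cite{DP} began a general study of the metric properties of \eqref{ET}, and obtained distances from the cost $d^2$ and the power-like entropies
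\[
U_p(s)=\frac{s^p-p(s-1)-1}{p(p-1)},\qquad p>1
\]
(the result is quoted in \cite{DM} for $1<p\leq3$). A triangle inequality between weighted Dirac masses is known to extend to all measures \cite{CPSV2}, \cite{SS}, but it has to be checked for each pair $(F,c)$. De Ponti and Mondino \cite{DM} take the metric property of \eqref{ET} as a hypothesis in order to build distances between metric measure spaces, and these are geodesic whenever the underlying Entropy-Transport distance is.

In the absence of transport the subject is older; see Kafka, \"Osterreicher and Vincze \cite{KOV}, and \cite{Endres}, \cite{OV}, \cite{Vajda}. The paper \cite{KOV} gives a monotonicity condition that is sufficient for a power of a divergence to be a distance, and bounds the admissible exponents in terms of the behaviour of the entropy at $0$ and at $1$. Only multiples of the total variation are distances without taking a root \cite{Khos}, \cite{DP}.

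Two questions underlie these works. For which $(F,c)$ is some power of $\ET$ a distance? And is \eqref{HK} one example among many, or is it the only geodesic one of its kind? We answer both.

The answer to the first question involves the symmetrized entropy of \cite{DP},
\[
f(s):=\ET(\delta_x,s\delta_x),
\]
which depends only on $F$. Theorem \ref{th:metric} states that some power of $\ET$ is a finite distance if and only if some power of $\ET(\delta_x,\delta_y)$ is a distance on $X$ and, for some $C,\delta>0$,
\[
0<f(s)<+\infty,\qquad f(0)-f(s)\leq Cs^\delta,\qquad f(s^2)\leq Cf(s)\qquad\text{for every }s\in[0,1).
\]
The condition on $X$ holds automatically when $c$ is a power of a distance. The three conditions on $f$ also characterize the symmetric divergences that have a metric power. We do not determine the largest admissible exponent.

The main result, Theorem \ref{th:geodesic}, answers the second question: \textit{the four distances listed above are the only geodesic Entropy-Transport distances}. No regularity of $F$ is assumed, and the distance $d$ on $X$ is part of the conclusion. As a consequence, the dynamic distances of \cite{CPSV2} with Lagrangian $|v|^q+|w|^q$, $1<q\neq2$, cannot be written in the form \eqref{ET}.

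The reason for the rigidity is the following. After a Legendre transform, a value $\sigma$ of the cost acts as a map $\xi\mapsto u(\sigma+g(\xi))$, where $u$ and $g$ depend only on $F$. Since $\sigma$ enters additively, these maps satisfy a commutation identity. The geodesic property, on the other hand, identifies them with the value functions of a one-dimensional variational problem that depends only on $q$. A second order expansion shows that the two descriptions are compatible only for $q=2$.

Section II collects the properties of the marginal perspective cost that we need. Section III relates it to the problem \eqref{ET}. In Section IV we characterize the metric costs, and in Section V the geodesic ones.

We write $|\mu|:=\mu(X)$ and use the convention $0\cdot\infty=0$. Monotonicity is meant in the weak sense. An \textit{extended} distance may take the value $+\infty$.

\section{Marginal perspective cost}

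The perspective function of $F$ is $\hat F(\theta,r):=rF(\theta/r)$ for $r>0$, and $\hat F(\theta,0):=\theta\lim_{s\to\infty}F(s)/s$. It is lower semicontinuous and sublinear, that is, convex and positively $1$-homogeneous. The divergence is
\[
D_F(\gamma||\mu):=\int\hat F\Big(\frac{\mathrm d\gamma}{\mathrm dm},\frac{\mathrm d\mu}{\mathrm dm}\Big)\dd m,
\]
where $m$ is any measure dominating $\gamma$ and $\mu$. It is jointly subadditive and, by Jensen's inequality, it does not increase when both measures are pushed forward by the same map.

Following \cite{LMS}, for $\sigma\in[0,+\infty]$ and $r,t\geq0$ we define
\begin{equation}\label{H}
H_\sigma(r,t):=\min_{\theta\geq0}\ \hat F(\theta,r)+\hat F(\theta,t)+\sigma\theta .
\end{equation}
The minimized function is lower semicontinuous and increases for $\theta\geq r\vee t$, so there is a minimizer in $[0,r\vee t]$. The function $H_\sigma$ is symmetric, sublinear and lower semicontinuous, and it is increasing and concave in $\sigma$. We put
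\[
f(s):=H_0(1,s),\qquad \kappa:=f(0),\qquad h_\sigma:=H_\sigma(1,1).
\]
Testing \eqref{H} with suitable values of $\theta$ gives
\begin{gather}
f(s)\leq F(s),\qquad f(s)\leq\hat F(1,s),\qquad h_\sigma\leq\sigma,\qquad H_\sigma(r,t)\leq F(0)(r+t),\label{basic1}\\
H_0(r,t)\leq H_\sigma(r,t)\leq H_0(r,t)+\sigma(r\vee t).\label{basic2}
\end{gather}
The convex function $H_0(r,\cdot)$ vanishes at $r$, so it decreases on $[0,r]$ and increases on $[r,+\infty)$.

The next lemma is an instance of the comparison principle for submodular minimization problems \cite{Topkis}.

\begin{lemma}\label{l:comparison}
Suppose that $F(0)<+\infty$ and $\sigma'\leq\sigma$. Then, for all $r,t\geq0$,
\[
(r\wedge t)(h_\sigma-h_{\sigma'})\leq H_\sigma(r,t)-H_{\sigma'}(r,t)\leq(r\vee t)(h_\sigma-h_{\sigma'}).
\]
\end{lemma}
\begin{proof}
By homogeneity it suffices to show that, for $r\leq R$ and $t\leq T$,
\begin{equation}\label{super}
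H_\sigma(r,t)+H_{\sigma'}(R,T)\leq H_{\sigma'}(r,t)+H_\sigma(R,T).
\end{equation}
Let $\theta$ and $\theta'$ be optimal for the two terms on the right. If $\theta\leq\theta'$, use $\theta$ and $\theta'$ for the two terms on the left; then \eqref{super} follows from $\sigma\theta+\sigma'\theta'\leq\sigma'\theta+\sigma\theta'$.

If $\theta>\theta'$, use $\theta'$ and $\theta$ instead. We then need
\[
\hat F(\theta',r)+\hat F(\theta,R)\leq\hat F(\theta,r)+\hat F(\theta',R),
\]
and the same inequality for $t,T$. We may assume $r<R$. The numbers
\[
\alpha=\frac{\theta'(R-r)}{\theta R-\theta'r},\qquad \beta=\frac{r(\theta-\theta')}{\theta R-\theta'r}
\]
belong to $[0,1]$ and satisfy $(\theta',r)=\alpha(\theta,r)+\beta(\theta',R)$ and $(\theta,R)=(1-\alpha)(\theta,r)+(1-\beta)(\theta',R)$. The inequality follows from the sublinearity of $\hat F$.
\end{proof}

\section{Entropy-Transport problem}

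The functional $\ET$ is symmetric and jointly subadditive. Jensen's inequality gives
\begin{equation}\label{mass}
\ET(\mu,\nu)\geq H_0(|\mu|,|\nu|).
\end{equation}
Plans concentrated on the diagonal show that equality holds when $\mu,\nu$ are multiples of the same measure. In particular $f(s)=\ET(\delta_x,s\delta_x)$ and $\ET(\mu,0)=\kappa|\mu|$.

We always have $\kappa\leq F(0)$, and we call $F$ \textit{reduced} if $F(0)=\kappa<+\infty$. For an entropy that is not reduced, $H_\sigma(r,0)$ may depend on $\sigma$. The following lemma removes this difficulty.

\begin{lemma}\label{l:reduced}
If $\kappa<+\infty$, there is a reduced entropy $\tilde F$ that gives the same functional $\ET$ as $F$, for every cost. Either $\tilde F=F$, or $\tilde F$ is affine near $0$.
\end{lemma}
\begin{proof}
Suppose $F(0)>\kappa$. The quotient $(F(s)-\kappa)/s$ tends to $+\infty$ as $s\downarrow0$, so it attains its minimum $\lambda\leq-\kappa$ on $(0,1]$ at some point $s_*$. The line $\kappa+\lambda s$ supports $F$ at $s_*$. Let $\tilde F(s)=\kappa+\lambda s$ on $[0,s_*]$ and $\tilde F=F$ on $[s_*,+\infty)$. Then $\tilde F\in\Gamma_0(\mathbb R_+)$ and $\tilde F\leq F$, so replacing $F$ by $\tilde F$ does not increase $\ET$.

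Conversely, take a plan $\gamma$, write $\gamma_1=\varphi\mu+\gamma_1^\perp$ with $\gamma_1^\perp\perp\mu$, and set $\mu':=(1\wedge\varphi/s_*)\mu$. Then
\[
D_{\tilde F}(\gamma_1||\mu)=D_F(\gamma_1||\mu')+\kappa|\mu-\mu'|.
\]
Define $\nu'$ in the same way. The cost of $\gamma$ for the entropy $\tilde F$ is at least
\[
\ET(\mu',\nu')+\ET(\mu-\mu',0)+\ET(0,\nu-\nu')\geq\ET(\mu,\nu),
\]
where $\ET$ refers to $F$. Thus $\ET$ is unchanged. So are $f$ and $\kappa$, and $\tilde F(0)=\kappa$.
\end{proof}

If $F$ is reduced, \eqref{basic1} and \eqref{basic2} give $H_\sigma(r,0)=\kappa r$ for every $\sigma$. Therefore
\[
H(x,r;y,t):=H_{c(x,y)}(r,t)
\]
is well defined on the cone $\mathfrak C$, obtained from $X\times[0,+\infty)$ by collapsing $X\times\{0\}$ to a vertex.

A \textit{lifting} of $\mu_0,\dots,\mu_N\in\Meas(X)$ is a finite measure space $(\Omega,P)$ with measurable maps $\y_k=(x_k,r_k):\Omega\to X\times[0,+\infty)$ such that $(x_k)_\sharp(r_kP)=\mu_k$. The next lemma is the homogeneous formulation of \cite{LMS}, \cite{CPSV2}, combined with the usual gluing. We include a proof because we make no coercivity assumption.

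\begin{lemma}\label{l:lifting}
Let $F$ be reduced and let $\mu_0,\dots,\mu_N\in\Meas(X)$.
\begin{enumerate}
\item Every lifting satisfies $\ET(\mu_j,\mu_k)\leq\int H(\y_j;\y_k)\dd P$ for all $j,k$.
\item For every $\eta>0$ there is a lifting with $\int H(\y_{k-1};\y_k)\dd P\leq\ET(\mu_{k-1},\mu_k)+\eta$ for $k=1,\dots,N$.
\end{enumerate}
In particular, $\ET$ is determined by $H$, and $\ET(r\delta_x,t\delta_y)=H(x,r;y,t)$.
\end{lemma}
\begin{proof}
1) Let $\theta\leq r_j\vee r_k$ be the smallest minimizer in the definition of $H(\y_j;\y_k)$, which is a measurable function on $\Omega$. Use the plan $(x_j,x_k)_\sharp(\theta P)$ and the monotonicity of $D_F$ under push-forward.

2) Let $N=1$ and let $\gamma$ be a plan that is optimal up to $\eta$. Write $\mu_0=\varrho_0\gamma_1+\mu_0^\perp$ and $\mu_1=\varrho_1\gamma_2+\mu_1^\perp$, with $\mu_0^\perp\perp\gamma_1$ and $\mu_1^\perp\perp\gamma_2$. The cost of $\gamma$ equals
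\[
\int\big[\hat F(1,\varrho_0(x))+\hat F(1,\varrho_1(y))+c(x,y)\big]\dd\gamma+\kappa|\mu_0^\perp|+\kappa|\mu_1^\perp|.
\]
Let $(\Omega,P)$ be the disjoint union of $(X\times X,\gamma)$, $(X,\mu_0^\perp)$ and $(X,\mu_1^\perp)$. On the three pieces let $(\y_0;\y_1)$ be, respectively, $(x,\varrho_0(x);y,\varrho_1(y))$, $(x,1;x,0)$ and $(y,0;y,1)$. This lifting has the required property.

Now let $(\Omega,P)$ be a lifting of $\mu_0,\dots,\mu_{N-1}$. Let $(\Omega',P')$, with maps $(x',r')$ and $(x'',r'')$, be the lifting of $\mu_{N-1},\mu_N$ just constructed. Disintegrate $r'P'=\int K(z,\cdot)\dd\mu_{N-1}(z)$ with respect to $x'$, where $K$ is a probability kernel. On $\Omega\times\Omega'$, with the measure $P(\mathrm d\omega)K(x_{N-1}(\omega),\mathrm d\omega')$, keep $\y_0,\dots,\y_{N-1}$ and put
\[
\y_N:=\big(x''(\omega'),\ r_{N-1}(\omega)\,r''(\omega')/r'(\omega')\big),
\]
which is taken to be the vertex where $r_{N-1}=0$. Add a disjoint copy of $(\{r'=0\},P')$, on which $\y_0,\dots,\y_{N-1}$ are the vertex and $\y_N=(x'',r'')$. By homogeneity this is a lifting of $\mu_0,\dots,\mu_N$, and all the integrals of $H$ between consecutive maps are preserved.

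Finally, in any lifting of $r\delta_x,t\delta_y$ we have $H(\y_0;\y_1)=H_{c(x,y)}(r_0,r_1)$ almost everywhere. The last assertion follows from Jensen's inequality and from the lifting with a single point.
\end{proof}

\section{Powers and triangle inequality}

\begin{theorem}\label{th:metric}
There is $a\in(0,1]$ such that $\ET^a$ is a finite distance on $\Meas(X)$ if and only if there are $C>0$ and $\delta,b\in(0,1]$ such that:
\begin{itemize}
\item[(i)] $0<f(s)<+\infty$ for $s\in[0,1)$;
\item[(ii)] $f(0)-f(s)\leq Cs^\delta$ for $s\in[0,1)$;
\item[(iii)] $f(s^2)\leq Cf(s)$ for $s\in[0,1)$;
\item[(iv)] $(x,y)\mapsto\ET(\delta_x,\delta_y)^b$ is a distance on $X$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} \textit{Necessity.}

Conditions (i) and (iv) are clear. The triangle inequality for $\delta_x,s\delta_x,0$ reads $\kappa^a\leq f(s)^a+(\kappa s)^a$. Hence $f(s)\geq\kappa(1-s^a)^{1/a}\geq\kappa(1-s^a/a)$, which is (ii). For $\delta_x,s\delta_x,s^2\delta_x$ it reads $f(s^2)^a\leq(1+s^a)f(s)^a$, which gives (iii).

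\textbf{Step 2.} \textit{Estimates for $H$.}

Assume (i)--(iv). By Lemma \ref{l:reduced} we may suppose that $F$ is reduced, so that $\ET(\delta_x,\delta_y)=h_{c(x,y)}\leq2\kappa$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $f$ and $b$.

Put $k(\varepsilon):=f(1-\varepsilon)$. We have $k(3\varepsilon/2)\lesssim k(\varepsilon)$, by (iii) for $\varepsilon\leq1/2$ and by (i) for $1/2\leq\varepsilon\leq2/3$. By iteration there is $\ell\geq1$ with $\lambda^\ell k(\varepsilon)\lesssim k(\lambda\varepsilon)$ for all $\lambda,\varepsilon\in[0,1]$. Decrease $\delta$ so that $\delta\leq b$ and $\delta\leq1/(\ell+1)$. We claim that
\begin{equation}\label{power}
\lambda^{1/\delta}H_0(s,t')\lesssim H_0(s,t)\qquad\text{whenever } t=s+\lambda(t'-s),\quad\lambda\in[0,1].
\end{equation}
For $t'<s$ this follows from $H_0(s,t)=s\,k(\lambda(s-t')/s)$. For $t'>s$ it follows from $H_0(s,t)=t\,k((t-s)/t)$, because $t\geq\lambda t'$ and $(t-s)/t\geq\lambda(t'-s)/t'$.

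Given $r,s,t$, the midpoint of $r$ and $t$ lies between $r$ and $s$, or between $s$ and $t$. Hence \eqref{power} with $\lambda=1/2$ gives
\begin{equation}\label{quasi0}
H_0(r,t)\lesssim H_0(r,s)+H_0(s,t).
\end{equation}
Since $H_0(s,t)\geq tf(1/2)$ when $t\geq2s$, we also have
\begin{equation}\label{size}
t\leq2s+H_0(s,t)/f(1/2)\qquad\text{for all }s,t\geq0.
\end{equation}
Lemma \ref{l:comparison} with $\sigma'=0$, together with \eqref{size} and $h_\sigma\leq2\kappa$, yields
\begin{equation}\label{split}
H_\sigma(r,t)\asymp H_0(r,t)+(r\vee t)h_\sigma .
\end{equation}
Combining \eqref{quasi0}--\eqref{split}, we obtain
\begin{equation}\label{quasi}
H_\sigma(r,t)\lesssim H_\sigma(r,s)+H_0(s,t).
\end{equation}
Finally, (ii) and homogeneity give
\begin{equation}\label{holder}
\kappa r-H_0(r,v)\lesssim r^{1-\delta}v^\delta\qquad\text{for all }r,v\geq0,
\end{equation}
the case $v\geq r$ being trivial.

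Fix now three points $(x_1,r),(x_2,s),(x_3,t)$, and write $c_{ij}=c(x_i,x_j)$, $h_{ij}=h_{c_{ij}}$ and
\[
A:=H_{c_{12}}(r,s),\qquad B:=H_{c_{23}}(s,t).
\]
We want to estimate $H_{c_{13}}(r,t)$. By symmetry we may assume $B\leq A$. We may also assume $A>0$, since otherwise the three points coincide in $\mathfrak C$, by \eqref{split}. Notice that $H_0(s,t)\leq B$.

\textbf{Step 3.} \textit{Change of mass.}

We show that, with $\sigma=c_{12}$,
\begin{equation}\label{chmass}
H_\sigma(r,t)-A\lesssim A\,(B/A)^{\delta^2}.
\end{equation}
Suppose first that $t\geq s$ or $A\leq\kappa s$. The function $H_0(s,\cdot)$ is continuous, equals $\kappa s$ at $0$ and diverges at infinity. So there is $t'$ with $H_0(s,t')=A$ and $t=s+\lambda(t'-s)$ for some $\lambda\in[0,1]$. By \eqref{power}, $\lambda\lesssim(B/A)^\delta$. By convexity and \eqref{quasi},
\[
H_\sigma(r,t)-A\leq\lambda H_\sigma(r,t')\lesssim\lambda A.
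\]

Suppose now that $t<s$ and $A>\kappa s$. Then $r\lesssim A$ by \eqref{size}, and \eqref{power} with $t'=0$ gives $s-t\lesssim s^{1-\delta}B^\delta\lesssim A^{1-\delta}B^\delta$. The convexity of $H_\sigma(r,\cdot)$ and \eqref{holder} imply
\[
H_\sigma(r,t)-H_\sigma(r,s)\leq H_\sigma(r,0)-H_\sigma(r,s-t)\leq\kappa r-H_0(r,s-t)\lesssim A^{1-\delta}(A^{1-\delta}B^\delta)^\delta .
\]
This proves \eqref{chmass}.

\textbf{Step 4.} \textit{Change of position.}

Let $\Delta:=H_{c_{13}}(r,t)-H_{c_{12}}(r,t)$. We show that
\begin{equation}\label{chpos}
\Delta\lesssim A\,(B/A)^{\delta/2}.
\end{equation}
We may assume $\Delta>0$. Lemma \ref{l:comparison} and the inequality $h_{13}\leq(h_{12}^b+h_{23}^b)^{1/b}$ give
\begin{equation}\label{Delta}
\Delta\lesssim(r\vee t)\big(h_{12}^{1-b}h_{23}^b+h_{23}\big).
\end{equation}
Put $M:=s\vee t$. By \eqref{split} and \eqref{quasi}, $Mh_{23}\lesssim B$ and $(r\vee t)h_{12}\lesssim A$. If $r\leq2M$, then \eqref{Delta} gives $\Delta\lesssim A^{1-b}B^b+B$, and \eqref{chpos} follows.

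If $r>2M$, then $r\lesssim H_0(r,s)\leq A$, and we have two bounds. From \eqref{Delta}, $\Delta\lesssim rh_{23}^\delta$. From \eqref{holder},
\[
\Delta\leq\kappa(r+t)-H_0(r,t)\lesssim r^{1-\delta}M^\delta .
\]
Their product gives $\Delta^2\lesssim r^{2-\delta}(Mh_{23})^\delta\lesssim A^{2-\delta}B^\delta$, which is \eqref{chpos}.

\textbf{Step 5.} \textit{Conclusion.}

Since $\delta\leq1/2$, Steps 3 and 4 give a constant $K\geq1$ such that
\[
H_{c_{13}}(r,t)\leq A\big(1+K(B/A)^{\delta^2}\big).
\]
This is a H\"older regularity property of the kind considered by Mac\'ias and Segovia \cite{MS} for quasi-distances. For $0<a\leq\delta^2\wedge K^{-1}$ it implies
\[
H_{c_{13}}(r,t)^a\leq A^a\big(1+aK(B/A)^{\delta^2}\big)\leq A^a+B^a .
\]
Thus $H^a$ satisfies the triangle inequality on $\mathfrak C$. By Lemma \ref{l:lifting} with $N=2$ and Minkowski's inequality in $L^{1/a}(P)$, the functional $\ET^a$ satisfies it on $\Meas(X)$. Moreover $\ET(\mu,\nu)\leq\kappa(|\mu|+|\nu|)$.

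Finally, let $\ET(\mu,\nu)=0$. By (i) and \eqref{basic1}, for each $\varepsilon\in(0,1)$ there is $m_\varepsilon>0$ with $F(s)\geq m_\varepsilon(|s-1|-\varepsilon)$. Hence the marginals of a minimizing sequence of plans converge to $\mu$ and $\nu$ in total variation. The sequence is then tight. Any limit point has marginals $\mu,\nu$ and, by lower semicontinuity, zero transport cost. It is concentrated on the diagonal, so $\mu=\nu$.
\end{proof}

\begin{corollary}\label{c:power}
If $c$ is a positive power of a distance, then some power of $\ET$ is a finite distance if and only if (i)--(iii) hold.
\end{corollary}
\begin{proof}
Assume (i)--(iii), reduce $F$, and choose $b\in(0,1]$ such that $c^b$ is a distance. The function $\sigma\mapsto h_\sigma$ is increasing and concave, and it vanishes only at $0$. Hence $\phi(v):=(h_{v^{1/b}})^b$ is increasing and $\phi(v)/v$ is decreasing. So $\phi$ is subadditive and $\phi(c^b)$ is a distance, which is (iv).
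\end{proof}

\begin{corollary}\label{c:div}
Let $f\in\Gamma_0(\mathbb R_+)$ satisfy $f(s)=sf(1/s)$, and let $X$ have at least two points. Some power of $D_f$ is a finite distance on the probability measures on $X$ if and only if (i)--(iii) hold. In this case the same is true on $\Meas(X)$.
\end{corollary}
\begin{proof}
Take $F=f$ on $[0,1]$, $F=+\infty$ on $(1,+\infty)$, and $c=+\infty$ off the diagonal. Then $H_0(1,\cdot)=f$ and $\ET=D_f$, so sufficiency follows from Theorem \ref{th:metric}.

Conversely, let $D_f^a$ be a distance, with $a\leq1$, on the probability vectors with two entries. Condition (i) is clear. The vectors $(0,1),(s,1-s),(1,0)$ give
\[
(2\kappa)^a\leq(2\kappa s)^a+(f(s)+\kappa)^a,
\]
and (ii) follows as in Step 1. The vectors $(1,s)/(1+s)$, $(\frac12,\frac12)$, $(s,1)/(1+s)$ give $f(s)\leq Cf(2s/(1+s))$ for $s\in(0,1)$. Near $1$ we have $2s/(1+s)\geq s^{2/3}$, so two applications give $f(s^2)\leq C^2f(s^{8/9})\leq C^2f(s)$. Away from $1$, (iii) follows from (i).
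\end{proof}

The inequality in (iii) also appears, for a different problem, in \cite{Kontorovich}. Conditions (ii) and (iii) cannot be dropped: they fail for entropies that behave like $f(0)-1/\ln(1/s)$ at $0$, or like $e^{-1/|1-s|}$ at $1$.

\begin{example}(Power-like entropies)
For $F=U_p$ with $p\neq0,1$ one has \cite{DP}
\[
f(s)=\frac2p\bigg[\frac{1+s}2-\Big(\frac{1+s^{1-p}}2\Big)^{\frac1{1-p}}\bigg].
\]
The limiting cases $p=0,1$ give the Jensen-Shannon and Hellinger functions. In all cases $f$ is finite and H\"older continuous at $0$, and it is quadratic at $1$. Hence, for every real $p$ and every cost that is a power of a distance, some power of $\ET$ is a distance. This includes the range $p<1$, where the square root of the marginal perspective cost of $(U_p,d^2)$ is known to violate the triangle inequality \cite{DP}.
\end{example}

\begin{remark}
The exponent may have to be smaller than those that work on multiples of one Dirac mass and on unit Dirac masses. Take $F=U_{1/2}$, $X=\mathbb R$ and $c=|x-y|^2$, for which both restrictions of $\sqrt{\ET}$ are distances. For $r,t>0$ and $\sigma\downarrow0$,
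\[
H_\sigma(r,t)=(\sqrt r-\sqrt t)^2+\tfrac{\sigma}{4}(\sqrt r+\sqrt t)^2+o(\sigma),
\]
and this is unaffected by the reduction of Lemma \ref{l:reduced}, for which $s_*=1/4$. The triangle inequality for $\sqrt{\ET}$ at $\delta_0$, $4\delta_{3\varepsilon/4}$, $9\delta_\varepsilon$ would give $2+\varepsilon^2\leq2+\frac{53}{64}\varepsilon^2+o(\varepsilon^2)$, which is false.
\end{remark}

\section{Geodesic Entropy-Transport distances}

We call an extended distance $D$ a \textit{length distance} if, whenever $D(\mu,\nu)<+\infty$ and $\eta>0$, there is a point at distance at most $D(\mu,\nu)/2+\eta$ from both $\mu$ and $\nu$. Every geodesic distance has this property. By iteration, for every $N=2^n$ and $\eta>0$ there is a chain $\mu=\mu_0,\dots,\mu_N=\nu$ with
\begin{equation}\label{midpoints}
D(\mu_{k-1},\mu_k)\leq D(\mu,\nu)/N+\eta,\qquad k=1,\dots,N.
\end{equation}

\begin{theorem}\label{th:geodesic}
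Let $q\in[1,+\infty)$ and suppose that $\ET^{1/q}$ is an extended length distance on $\Meas(X)$. Then one of the following holds, with $\kappa\in(0,+\infty)$ in the last three cases.
\begin{itemize}
\item[(a)] (Wasserstein) $F=I_{\{1\}}$ and $c=d^q$ for an extended distance $d$ on $X$.
\item[(b)] (Matusita) $\ET(rm,tm)=\kappa\int|r^{1/q}-t^{1/q}|^q\dd m$ for all $m\in\Meas(X)$ and all nonnegative $r,t\in L^1(m)$.
\item[(c)] (Bounded Lipschitz) $q=1$, the function $d:=c\wedge2\kappa$ is a distance on $X$, and $\ET$ is the functional given by the entropy $\kappa|s-1|$ and the cost $d$.
\item[(d)] (Hellinger-Kantorovich) $q=2$, $F=\kappa U_1$ and $c=-\kappa\ln\cos^2(d\wedge\frac\pi2)$ for an extended length distance $d$ on $X$.
\end{itemize}
\end{theorem}

All four cases occur. In (b) geodesics are obtained by interpolating $r^{1/q}$ and $t^{1/q}$ linearly, and in (c) by interpolating the measures linearly. The distances in (a) and (d) are geodesic when $(X,d)$ is a complete, separable geodesic space; for (d) see \cite[Section 8]{LMS}.

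\begin{proof}
\textbf{Step 1.} \textit{The costless function.}

If $f(s)=+\infty$ for every $s\neq1$, then $F=I_{\{1\}}$ by \eqref{basic1}. In this case $c(x,y)=\ET(\delta_x,\delta_y)$, and (a) holds.

Otherwise $f(s_0)<+\infty$ for some $s_0\in(0,1)$, by symmetry and convexity. The triangle inequality gives $f(s_0^n)^{1/q}\leq f(s_0)^{1/q}\sum_{j\geq0}s_0^{j/q}$, so $\kappa<+\infty$ by lower semicontinuity. Also $\kappa=\ET(\delta_x,0)>0$. We divide $F$ and $c$ by $\kappa$ and apply Lemma \ref{l:reduced}. From now on $F(0)=\kappa=1$. We claim that
\begin{equation}\label{matusita}
H_0(r,t)=|r^{1/q}-t^{1/q}|^q .
\end{equation}
This is close to the characterization of the Matusita divergences in \cite{DP}.

Apply \eqref{midpoints} to $0$ and $\delta_x$, and put $\lambda=k/N$. By the triangle inequality and \eqref{mass}, the mass $s=|\mu_k|$ satisfies $s^{1/q}\leq\lambda+N\eta$ and $f(s)^{1/q}\leq1-\lambda+N\eta$. The function $f$ is continuous, and it decreases on $[0,1]$. Letting $\eta\downarrow0$, we get $f(\lambda^q)^{1/q}\leq1-\lambda$. The opposite inequality is the triangle inequality for $0,\lambda^q\delta_x,\delta_x$. Now \eqref{matusita} follows by continuity and homogeneity.

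If $q=1$, then $F(s)\geq|s-1|$ by \eqref{basic1}. Since $F(0)=1$, convexity gives $F(s)=1-s$ on $[0,1]$. The first fact bounds $H_\sigma$ from below, and the choices $\theta=0$ and $\theta=r\wedge t$ bound it from above. The result is
\[
H_\sigma(r,t)=|r-t|+(r\wedge t)(\sigma\wedge2).
\]
The entropy $|s-1|$ and the cost $c\wedge2$ give the same function $H$, and $c(x,y)\wedge2=\ET(\delta_x,\delta_y)$. By Lemma \ref{l:lifting}, (c) holds.

In the rest of the proof $q>1$ and $q':=q/(q-1)$. Since $H^{1/q}$ is a distance on $\mathfrak C$, H\"older's inequality gives
\begin{equation}\label{chain}
H(\y_0;\y_n)\leq\sum_{k=1}^n\Delta_k^{1-q}H(\y_{k-1};\y_k)\qquad\text{whenever }\Delta_k>0,\quad\sum_{k=1}^n\Delta_k=1.
\end{equation}

\textbf{Step 2.} \textit{The Legendre transform of $H_\sigma$.}

For $\xi>-1$ and $\varphi\in\mathbb R$ define
\[
Q_\sigma(\xi):=\inf_{r\geq0}\big[\xi r+H_\sigma(r,1)\big],\qquad
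g(\xi):=\inf_{r\geq0}\big[\xi r+\hat F(1,r)\big],\qquad
u(\varphi):=\inf_{\theta\geq0}\big[\varphi\theta+F(\theta)\big],
\]
and put $u(+\infty):=1$. By \eqref{basic1} and \eqref{matusita}, $g$ is finite. The functions $g$ and $u$ are concave and increasing, and they vanish at $0$. When $\xi,\varphi\downarrow0$, the minimizers in their definitions tend to $1$, again by \eqref{basic1} and \eqref{matusita}. Hence
\begin{equation}\label{slope}
g(\xi)/\xi\to1,\qquad u(\varphi)/\varphi\to1\qquad\text{as }\xi,\varphi\downarrow0.
\end{equation}
For every $\theta\geq0$ we have $\inf_r[\xi r+\hat F(\theta,r)]=\theta g(\xi)$. Exchanging the minimizations in $r$ and $\theta$, we find
\begin{equation}\label{additive}
Q_\sigma(\xi)=u\big(\sigma+g(\xi)\big).
\end{equation}

\textbf{Step 3.} \textit{A variational formula for $Q$.}

Define
\[
d(x,y):=\sup_{\eta>0}\ \inf\Big\{\sum_{k=1}^nc(z_{k-1},z_k)^{1/q}:\ n\geq1,\ z_0=x,\ z_n=y,\ c(z_{k-1},z_k)\leq\eta\Big\}.
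\]
The function $d$ is symmetric and satisfies the triangle inequality. Since $h_\sigma\leq\sigma$, we have $\ET(\delta_x,\delta_y)^{1/q}\leq d(x,y)$, so $d$ is an extended distance.

For a Lipschitz function $\rho:[0,1]\to(0,+\infty)$ with $\rho(1)=1$, and for $\lambda\geq0$, put
\[
m(\rho):=\Big(\int_0^1\rho^{-q'}\dd\tau\Big)^{1-q},\qquad
J_{\lambda,\xi}(\rho):=\xi\rho(0)^q+\int_0^1|\rho'|^q\dd\tau+\lambda\,m(\rho).
\]
Let $V_\lambda(\xi):=\inf_\rho J_{\lambda,\xi}(\rho)$ and $V_\infty:=+\infty$. These functions depend on $q$ but not on $F$ or $c$. The following proposition is proved by passing from discrete to continuous actions on the cone. For $q=2$ and the logarithmic entropy, related limits are studied in \cite{LMS}, \cite{DST}.

\begin{proposition}\label{p:formula}
For all $x,y\in X$ and $\xi>-1$,
\begin{equation}\label{formula}
Q_{c(x,y)}(\xi)=1\wedge V_{d(x,y)^q}(\xi).
\end{equation}
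\end{proposition}
\begin{proof}
Write $Q:=Q_{c(x,y)}(\xi)$. For $x=y$ the identity $Q=V_0(\xi)$ follows from \eqref{matusita} and Jensen's inequality, and the choice $r=0$ shows that $Q\leq1$ in all cases. So let $x\neq y$.

\textit{Upper bound.} Suppose $d(x,y)<+\infty$, fix $\rho$, and put $I:=\int_0^1\rho^{-q'}$. Take chains $x=z_0,\dots,z_n=y$ with $c_k:=c(z_{k-1},z_k)>0$, such that
\[
\max_kc_k\to0,\qquad L:=\sum_kc_k^{1/q}\to d(x,y)>0.
\]
Choose $0=\tau_0<\dots<\tau_n=1$ so that $\int_{\tau_{k-1}}^{\tau_k}\rho^{-q'}=Ic_k^{1/q}/L$. The steps $\Delta_k:=\tau_k-\tau_{k-1}$ tend to $0$ uniformly. By the mean value theorem, $\Delta_k\bar\rho_k^{\,-q'}=Ic_k^{1/q}/L$ for some value $\bar\rho_k$ of $\rho$ on $[\tau_{k-1},\tau_k]$. Since $qq'=q+q'$,
\[
\sum_k\Delta_k^{1-q}c_k\bar\rho_k^{\,q}=L^qI^{-q}\sum_k\Delta_k\bar\rho_k^{\,-q'}=L^qm(\rho).
\]
We apply \eqref{chain} to the points $(z_k,\rho(\tau_k)^q)$, and use \eqref{basic2} and \eqref{matusita}:
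\[
H(x,\rho(0)^q;y,1)\leq\sum_k\Delta_k^{1-q}\Big[|\rho(\tau_k)-\rho(\tau_{k-1})|^q+(1+o(1))c_k\bar\rho_k^{\,q}\Big]
\leq\int_0^1|\rho'|^q+(1+o(1))L^qm(\rho).
\]
In the limit $Q\leq J_{d(x,y)^q,\xi}(\rho)$.

\textit{Lower bound.} We may assume $Q<1$. Let $N=2^n$ be so large that $Q+1/N\leq Q'$ for a fixed $Q'<1$. Choose $r$ with $\xi r+\ET(r\delta_x,\delta_y)<Q+1/N$. By \eqref{midpoints} and Lemma \ref{l:lifting}, there is a lifting of a chain from $r\delta_x$ to $\delta_y$ for which
\[
W:=\xi r_0+N^{q-1}\sum_{k=1}^NH(\y_{k-1};\y_k)\qquad\text{satisfies}\qquad\int W\dd P<Q+\frac1N=\Big(Q+\frac1N\Big)\int r_N\dd P .
\]
By \eqref{chain}, $W\geq\xi r_0+H(\y_0;\y_N)$. Thus $W\geq(\xi+1)r_0\geq0$ where $r_N=0$, and $W\geq r_N$ where $r_0=0$. Consequently, on a set of positive measure, we have $r_N>0$, $W<(Q+1/N)r_N$ and $r_0>0$. Almost everywhere on this set $x_0=x$ and $x_N=y$.

Choose one such point of $\Omega$ and divide all the masses by $r_N$. We obtain points $(z_k,\rho_k^q)$ with $z_0=x$, $z_N=y$, $\rho_N=1$ and
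\begin{equation}\label{discrete}
\xi\rho_0^q+N^{q-1}\sum_{k=1}^NG_k\leq Q+\frac1N,\qquad G_k:=H_{c_k}(\rho_{k-1}^q,\rho_k^q),\quad c_k:=c(z_{k-1},z_k).
\end{equation}

We show that these chains stay bounded and away from the vertex as $N\to\infty$. Put $S:=\sum_k|\rho_k-\rho_{k-1}|$. By \eqref{matusita}, $G_k\geq|\rho_k-\rho_{k-1}|^q$, so $\xi\rho_0^q+S^q\leq Q'$. Since $S\geq|\rho_0-1|$ and $\xi>-1$, the numbers $\rho_0$, $S$ and $N^{q-1}\sum G_k$ are bounded. Moreover $S\geq\rho_0+1-2\min_k\rho_k$. If $\min_k\rho_k\to0$ along a subsequence, a limit point $\bar\rho$ of $\rho_0$ would satisfy
\[
Q'\geq\xi\bar\rho^{\,q}+(\bar\rho+1)^q\geq(1+\xi)\bar\rho^{\,q}+1\geq1,
\]
a contradiction. Hence $C^{-1}\leq\rho_k\leq C$ and $G_k\leq CN^{1-q}$, with $C$ independent of $k$ and of large $N$.

Let $\theta_k$ be optimal in the definition of $G_k$. Then $\rho_k^qF(\theta_k/\rho_k^q)\leq G_k$ and $\theta_kc_k\leq G_k$. Therefore, uniformly in $k$,
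\[
\theta_k/\rho_k^q\to1,\qquad c_k\to0,\qquad\rho_k-\rho_{k-1}\to0,
\]
and
\[
G_k\geq H_0(\rho_{k-1}^q,\rho_k^q)+\theta_kc_k\geq|\rho_k-\rho_{k-1}|^q+(1-o(1))\rho_k^qc_k .
\]
Let $\rho^N$ be the piecewise affine function with $\rho^N(k/N)=\rho_k$, and let $L_N:=\sum_kc_k^{1/q}$. H\"older's inequality gives
\[
N^{q-1}\sum_{k=1}^N\rho_k^qc_k\geq L_N^q\Big(\frac1N\sum_{k=1}^N\rho_k^{-q'}\Big)^{1-q}=(1+o(1))L_N^q\,m(\rho^N).
\]
Inserting these estimates in \eqref{discrete}, we get
\[
\xi\rho^N(0)^q+\int_0^1|(\rho^N)'|^q+(1-o(1))L_N^q\,m(\rho^N)\leq Q+\frac1N .
\]
The numbers $m(\rho^N)$ are bounded above and away from $0$, and $\liminf L_N\geq d(x,y)$ by the definition of $d$. It follows that $d(x,y)<+\infty$ and $V_{d(x,y)^q}(\xi)\leq Q$.
\end{proof}

Suppose that $d(x,y)=+\infty$ for all $x\neq y$. Then \eqref{formula} gives $H(x,r;y,1)\geq1-\xi r$ for every $\xi>-1$, so that $H(x,r;y,t)=r+t$ for $x\neq y$. By Lemma \ref{l:lifting}, $\ET$ does not change if $c$ is replaced by $+\infty$ off the diagonal. For that cost \eqref{ET} is solved by pointwise minimization, and \eqref{matusita} gives (b).

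From now on we assume that $0<d(\bar x,\bar y)<+\infty$ for some $\bar x,\bar y\in X$.

\textbf{Step 4.} \textit{Expansion of $V$.}

\begin{lemma}\label{l:expansion}
For $\xi,\lambda\geq0$ and $\varepsilon:=\xi+\lambda\downarrow0$,
\begin{equation}\label{expansion}
V_\lambda(\xi)=\xi+\lambda-(q-1)\int_0^1(\xi+\lambda\tau)^{q'}\dd\tau+o(\varepsilon^{q'}).
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho=1+w$ and $\zeta:=\|w'\|_{L^q}$, so that $w(1)=0$ and $\|w\|_\infty\leq\zeta$. For small $\zeta$,
\[
\rho(0)^q=1-q\int_0^1w'\dd\tau+O(\zeta^2),\qquad m(\rho)=1+q\int_0^1w\dd\tau+O(\zeta^2)=1-q\int_0^1\tau w'\dd\tau+O(\zeta^2).
\]
Therefore
\begin{equation}\label{taylor}
J_{\lambda,\xi}(\rho)=\varepsilon+\int_0^1\big[|w'|^q-q(\xi+\lambda\tau)w'\big]\dd\tau+O(\varepsilon\zeta^2).
\end{equation}
It suffices to consider competitors with $J_{\lambda,\xi}(\rho)\leq J_{\lambda,\xi}(1)=\varepsilon$. They satisfy $\zeta^q\leq\varepsilon$, and then \eqref{taylor} gives $\zeta^q=O(\varepsilon\zeta)$, that is, $\zeta=O(\varepsilon^{q'-1})$. The error in \eqref{taylor} is thus $O(\varepsilon^{2q'-1})=o(\varepsilon^{q'})$.

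The integrand in \eqref{taylor} is minimized by $w'=(\xi+\lambda\tau)^{q'-1}$, with value $-(q-1)(\xi+\lambda\tau)^{q'}$. This choice is admissible and has $\zeta\leq\varepsilon^{q'-1}$.
\end{proof}

By \eqref{additive} and \eqref{formula}, $u(c(x,y))=1\wedge V_{d(x,y)^q}(0)$. Both sides are increasing, as functions of $c$ and of $d$. So \eqref{slope} and \eqref{expansion} show that $c(x,y)\to0$ if and only if $d(x,y)\to0$, and that in this limit
\begin{equation}\label{equiv}
c(x,y)/d(x,y)^q\to1 .
\end{equation}
There are chains $(z_k)$ from $\bar x$ to $\bar y$ whose steps have arbitrarily small cost, and hence arbitrarily small $d$-length. Along them $d(\bar x,z_k)$ goes from $0$ to $d(\bar x,\bar y)$ with small increments. Therefore the values of $d$ are dense in $[0,d(\bar x,\bar y)]$.

\textbf{Step 5.} \textit{The exponent is $q=2$.}

Fix $\beta>0$. For $\varepsilon\downarrow0$, choose two pairs of points on which $d^q$ takes values
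\[
\lambda_1=(\beta+o(1))\varepsilon,\qquad\lambda_2=(1+o(1))\varepsilon,
\]
and let $\sigma_1,\sigma_2$ be the corresponding values of $c$. By \eqref{slope}, \eqref{equiv} and the continuity of $g$, there are $\xi_i=(1+o(1))\lambda_i$ with $g(\xi_i)=\sigma_i$. Formula \eqref{additive} gives
\[
Q_0(\xi_i)=u(\sigma_i)=Q_{\sigma_i}(0),\qquad Q_{\sigma_1}(\xi_2)=u(\sigma_1+\sigma_2)=Q_{\sigma_2}(\xi_1).
\]
This is a closure condition of the type that characterizes additive structures in web geometry \cite{BB}. All these values are less than $1$ for small $\varepsilon$, so Proposition \ref{p:formula} turns them into
\begin{equation}\label{closure}
V_0(\xi_i)=V_{\lambda_i}(0),\qquad V_{\lambda_1}(\xi_2)=V_{\lambda_2}(\xi_1).
\end{equation}
By Lemma \ref{l:expansion}, the first identity gives
\[
\xi_i=\lambda_i+(q-1)\frac{q'}{q'+1}\lambda_i^{q'}+o(\varepsilon^{q'}).
\]
A second application of the lemma yields
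\[
V_{\lambda_1}(\xi_2)=\lambda_1+\lambda_2+\frac{q-1}{q'+1}\,\Phi(\lambda_1,\lambda_2)+o(\varepsilon^{q'}),\qquad
\Phi(\lambda_1,\lambda_2):=q'\lambda_2^{q'}-\frac{(\lambda_1+\lambda_2)^{q'+1}-\lambda_2^{q'+1}}{\lambda_1},
\]
and the same formula holds with the indices exchanged. In the second identity of \eqref{closure} the terms $\lambda_1+\lambda_2$ cancel exactly. Dividing by $\varepsilon^{q'}$ and letting $\varepsilon\downarrow0$, we conclude that
\[
\Phi(\beta,1)=\Phi(1,\beta)\qquad\text{for every }\beta>0.
\]
Since $q'>1$, as $\beta\downarrow0$ we have
\[
\Phi(\beta,1)=-1-\frac{q'(q'+1)}2\,\beta+o(\beta),\qquad\Phi(1,\beta)=-1-(q'+1)\beta+o(\beta).
\]
Hence $q'=2$, and so $q=2$.

\textbf{Step 6.} \textit{Identification of $F$ and $c$.}

For $q=2$ and $\alpha\geq0$, the number $\alpha^2m(\rho)$ is the minimum of $\int_0^1\rho^2(\vartheta')^2$ over all functions $\vartheta$ with $\vartheta(1)-\vartheta(0)=\alpha$. Thus $\int|\rho'|^2+\alpha^2m(\rho)$ is the least energy of a plane curve $\rho e^{i\vartheta}$ that turns by the angle $\alpha$. For $\alpha\leq\pi/2$ and given $\rho(0)=\rho_0$, the energy is minimized by a segment. Therefore
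\[
V_{\alpha^2}(\xi)=\inf_{\rho_0>0}\big[(1+\xi)\rho_0^2-2\rho_0\cos\alpha+1\big]=1-\frac{\cos^2\alpha}{1+\xi}.
\]
By monotonicity, $V_{\alpha^2}(\xi)\geq1$ for $\alpha\geq\pi/2$. Put $v:=1-u$. Then \eqref{additive} and \eqref{formula} become
\begin{equation}\label{final}
v\big(c(x,y)+g(\xi)\big)=\frac{\cos^2(d(x,y)\wedge\frac\pi2)}{1+\xi},\qquad x,y\in X,\quad\xi>-1.
\end{equation}

The choice $x=y$ gives $v(g(\xi))=1/(1+\xi)$. Hence $g$ is strictly increasing, and its range is an open interval $E$ containing $0$. The choice $\xi=0$ gives $v(c)=\cos^2(d\wedge\frac\pi2)$. It follows that
\[
v(\sigma+\varphi)=v(\sigma)v(\varphi)\qquad\text{for every }\varphi\in E\text{ and every value }\sigma\text{ of }c.
\]
By Step 4 the positive values of $c$ accumulate at $0$, and by \eqref{slope} $(v(\sigma)-1)/\sigma\to-1$ as $\sigma\downarrow0$. So the right derivative of the convex function $v$ equals $-v$ on $E$, and $v(\varphi)=e^{-\varphi}$ there. Consequently $g(\xi)=\ln(1+\xi)$ and $E=\mathbb R$. By Legendre duality,
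\[
F(s)=\sup_{\varphi\in\mathbb R}\big[1-e^{-\varphi}-s\varphi\big]=U_1(s),
\]
and $v(c)=e^{-c}$ gives $c=-\ln\cos^2(d\wedge\frac\pi2)$. Since $U_1$ is not affine near $0$, the reduction made in Step 1 did not change the entropy.

It remains to check that $d$ is a length distance. The formula for $c$ gives $d\leq\sqrt c$ wherever $c$ is finite. By the definition of $d$, if $d(x,y)<+\infty$ there are chains from $x$ to $y$ with arbitrarily small steps and with $\sum_kd(z_{k-1},z_k)\leq d(x,y)$ up to an arbitrarily small error. Such chains contain approximate midpoints. Thus (d) holds.
\end{proof}

\begin{corollary}\label{c:HK}
Let $q>1$ and let $\ET^{1/q}$ be a finite length distance. Suppose that transport is cheaper than destruction and creation for one pair $x\neq y$, that is,
\[
\ET(\delta_x,\delta_y)<\ET(\delta_x,0)+\ET(0,\delta_y).
\]
Then $q=2$ and $\sqrt{\ET}$ is a multiple of a Hellinger-Kantorovich distance.
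\end{corollary}
\begin{proof}
Finiteness excludes (a), the strict inequality excludes (b), and $q>1$ excludes (c).
\end{proof}

\begin{example}(Dynamic distances)
Let $X\subset\mathbb R^n$ be compact and convex, with nonempty interior. For $q>1$ let $C_q(\mu_0,\mu_1)$ be the least value of
\[
\int_0^1\!\!\int_X\big(|v_\tau|^q+|w_\tau|^q\big)\dd\mu_\tau\dd\tau
\]
over the solutions of $\partial_\tau\mu_\tau+\operatorname{div}(v_\tau\mu_\tau)=w_\tau\mu_\tau$ that join $\mu_0$ to $\mu_1$. By \cite[Section 2]{CPSV2}, $C_q^{1/q}$ is a finite geodesic distance. Moreover $C_q(\delta_x,\delta_y)\leq|x-y|^q$, while $C_q(\delta_x,0)$ is a positive constant. By Corollary \ref{c:HK}, for $q\neq2$ no entropy $F$ and cost $c$ represent $C_q$ in the form \eqref{ET}.
\end{example}

\begin{remark}
Theorem \ref{th:geodesic} remains true if the two marginals are penalized by different entropies $F_1,F_2$. The symmetry of the distance makes $H_0$ symmetric, both entropies dominate $f$, and Lemma \ref{l:reduced} is applied to each of them with the same $\kappa$. The proof is then unchanged, with $g$ built from $F_1$ and $u$ from $F_2$. In Step 6 the identity $g(\xi)=\ln(1+\xi)$ gives $F_1=U_1$, and the identity $u(\varphi)=1-e^{-\varphi}$ gives $F_2=U_1$.
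\end{remark}

\end{document}
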